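# A fixed-frequency quantum Otto engine at the exact power–efficiency limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest power that a damped quantum harmonic oscillator can deliver at a given efficiency between two thermal reservoirs. The optimization runs over all cycles, all states and all unitary work strokes, Gaussian or not, and the answer is a closed formula valid at every temperature. An Otto engine of fixed frequency, driven only by a parametric pump, is optimal. With an explicit pump sequence it reaches the quasi-static efficiency in finite time for every squeezing parameter. It attains the four-stroke bound exactly and the bound over all cycles in the weak-damping limit. We then allow $N$ modes of arbitrary frequencies, entanglement and auxiliary systems, and show that no Hamiltonian resource in the work strokes exceeds $N$ times the classical Curzon–Ahlborn power–efficiency curve. This bound is also sharp, and it replaces the Carnot limit by a strictly smaller one at any non-null power.

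## I. Introduction

Carnot's limit restricts the efficiency of a heat engine but says nothing about its power. Squeezed reservoirs can lift the limit [1], and one may ask what squeezing achieves when it is applied to the working substance instead. Matos, de Assis and de Almeida [2] studied this question for a quantum harmonic oscillator (QHO) of fixed frequency, whose work strokes switch a parametric pump on and off. They found that the efficiency reaches Carnot's at a squeezing for which the net work vanishes. They observed numerically that certain squeezing parameters recover the quasi-static efficiency in finite time. They also argued that no resource placed in the Hamiltonian surpasses Carnot, in agreement with Ref. [3]. Their cycle assumes complete thermalization, so its actual power remained undetermined.

The relevant question at non-null power is how much power is possible at a given efficiency. The answer is known for the endoreversible model [4,5] and for highly underdamped classical particles [6,7]. Inequalities that need not be tight cover more general stochastic engines [8,9]. For a two-level system, fast Otto cycles are optimal among all cycles [10]. For the QHO, the frictionless Otto cycle was solved by Rezek and Kosloff [11]. The closest general bound that we know is due to Chun and Park [12]. It covers four-stroke cycles with a modulated frequency, relies on the state being Gaussian, and is saturated in a limit where one thermal contact is much shorter than the other. Other recent refinements of Carnot's limit involve the spectrum or the state of the medium [13].

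Here we solve the problem for the linearly damped QHO. We set $\hbar=k_B=1$ and define

$$
\bar n(x)=\frac1{e^x-1},\qquad E_\omega(T)=\omega\,\bar n(\omega/T),
$$

$$
\mathcal W_\omega(\eta)=\eta\left[E_\omega(T_h)-E_\omega\!\left(\frac{T_c}{1-\eta}\right)\right],\qquad
\kappa=\frac{\gamma_h\gamma_c}{(\sqrt{\gamma_h}+\sqrt{\gamma_c})^2}, \tag{1}
$$

where $\gamma_h$ and $\gamma_c$ are the damping rates. We prove that the supremum of the power at efficiency $\eta$, for a QHO heated at frequency $\omega$, is $\kappa\mathcal W_\omega(\eta)$. For $N$ arbitrary modes assisted by any auxiliary system, the supremum is $N\kappa\mathcal W_0(\eta)$, where

$$
\mathcal W_0(\eta)=T_h\,\frac{\eta(\eta_C-\eta)}{1-\eta},\qquad \eta_C=1-\frac{T_c}{T_h}. \tag{2}
$$

Both expressions are familiar as the output of particular cycles [5–7,11]. Our contribution is the proof that no quantum cycle in these classes does better, and that the engine of Ref. [2] can reach them.

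Sections II A and II B define the model and the admissible cycles, and Sec. II C bounds the entropy change in a thermal contact. In Sec. II D we construct the optimal pumped cycle. Sections II E and II F contain the two theorems. We compare with earlier results in Sec. III and conclude in Sec. IV.

## II. The engine and its limits

### A. The working substance

The pumped QHO has the Hamiltonian

$$
H=\omega\left(a^\dagger a+\tfrac12\right)+i\left(\chi a^{\dagger2}-\chi^*a^2\right). \tag{3}
$$

This is the model of Ref. [2], with the factor $i$ that Hermiticity requires. For the pump amplitude $\chi_r=(\omega/2)\tanh2r$, the mode $b=a\cosh r+ia^\dagger\sinh r$ diagonalizes it:

$$
H_r=\Omega\left(b^\dagger b+\tfrac12\right),\qquad \Omega=\frac{\omega}{\cosh2r}. \tag{4}
$$

Our bounds concern a larger class of machines. The working substance may contain $N$ modes. In Sec. II F it may also contain an auxiliary system that never touches the reservoirs.

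### B. The cycle

A cycle of period $\tau$ is any finite sequence of strokes of the following two kinds that restores the state and the Hamiltonian.

***(i) Work stroke.*** The working substance is isolated and undergoes an arbitrary unitary evolution. The generating Hamiltonian may be nonlinear or entangling, and it may change arbitrarily fast.

***(ii) Contact.*** The substance is coupled to one reservoir $\alpha\in\{h,c\}$, with $T_h>T_c$. Its Hamiltonian is held at $\sum_k\Omega_k(b_k^\dagger b_k+\frac12)$, with $\Omega_k>0$, plus a term acting only on the auxiliary system. Each normal mode is damped by

$$
\gamma_k(\bar n_k+1)\mathcal D[b_k]+\gamma_k\bar n_k\mathcal D[b_k^\dagger],\qquad \bar n_k=\bar n(\Omega_k/T_\alpha), \tag{5}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\gamma_k\le\gamma_\alpha$. Modes, frequencies and rates may differ from one contact to the next.

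We assume finite mean occupations and finite entropies. An *Otto cycle* has exactly one hot and one cold contact. The *fixed-frequency engine* is the Otto cycle that is heated with the pump off and cooled with the Hamiltonian $H_r$.

Heat is the energy gained during contacts [14]. Let $Q_\alpha$ be the net heat taken from reservoir $\alpha$, and $\tau_\alpha$ the total time spent in contact with it. The extracted work is $W=Q_h+Q_c$, and we write $P=W/\tau$ and $\eta=W/Q_h$. An *engine* has $W>0$. The Clausius inequality $Q_h/T_h+Q_c/T_c\le0$ then gives $Q_h>0>Q_c$ and $\eta\le\eta_C$.

Consider a contact of duration $t$ for a mode with frequency $\Omega$, rate $\gamma$ and reservoir occupation $\bar n$. Put $q=e^{-\gamma t}$ and $p=1-q$. For any initial state, the mean occupation $n$ and the heat obey

$$
n'=qn+p\bar n,\qquad Q=\Omega p(\bar n-n). \tag{6}
$$

Up to a phase rotation, this channel is the thermal attenuator of transmissivity $q$. It maps the thermal state $\sigma_n$ of mean occupation $n$ to $\sigma_{n'}$.

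For Otto cycles we write $q_\alpha=e^{-\gamma_\alpha\tau_\alpha}$ and $p_\alpha=1-q_\alpha$, and we define $F$ by

$$
\frac1F=\frac{1-q_hq_c}{p_hp_c}=\frac1{p_h}+\frac1{p_c}-1
=\frac12\coth\frac{\gamma_h\tau_h}2+\frac12\coth\frac{\gamma_c\tau_c}2. \tag{7}
$$

Complete thermalization corresponds to $F=1$.

### C. The entropy change in a contact

The state $\sigma_n$ has entropy $g(n)=(n+1)\ln(n+1)-n\ln n$. It is the unique state of largest entropy with mean occupation $n$. We will also use the heat capacity of one mode,

$$
\partial_TE_\Omega(T)=C_0(\Omega/T),\qquad C_0(x)=\left[\frac{x/2}{\sinh(x/2)}\right]^2, \tag{8}
$$

which decreases with $x$ and satisfies $1-x^2/12\le C_0(x)<1$.

**Lemma 1.** *For a single mode with entropy $S$, let $\nu=g^{-1}(S)$. In a contact,*

$$
\nu'\ge q\nu+p\bar n,\qquad Q\le\Omega p(\bar n-\nu). \tag{9}
$$

*Both are equalities for thermal states.*

The first inequality is the constrained minimum output entropy theorem of De Palma, Trevisan and Giovannetti [15], applied to the thermal attenuator. The second follows from Eq. (6) and $n\ge\nu$.

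The next lemma allows the mode to be entangled with other systems.

**Lemma 2.** *Let one mode of a larger system be in contact with a reservoir at temperature $T$. Put $d=\Omega(\bar n-n)$ at the start of the contact, and $d(t')=de^{-\gamma t'}$. Then $d<T$, and the total entropy changes by*

$$
\Delta S\ge\int_0^t\frac{\gamma\,d(t')}{T-d(t')}\,dt'=\ln\frac{T-qd}{T-d}. \tag{10}
$$

*Proof.* First, $d\le E_\Omega(T)<T$. Let $\rho_R$ be the state of everything except the damped mode. In terms of the relative entropy $D$,

$$
S(\rho)=g(n)+S(\rho_R)-D(\rho\,\Vert\,\sigma_n\otimes\rho_R).
$$

The channel maps $\sigma_n\otimes\rho_R$ to $\sigma_{n'}\otimes\rho_R$, and it cannot increase $D$ [16]. Hence $\Delta S\ge g(n')-g(n)$. The same reasoning underlies the monotonicity of non-Gaussianity [17].

Now define $\theta(t')$ by $E_\Omega(\theta)=\Omega n(t')$. Then $g'(n)=\Omega/\theta$, so $g(n)$ changes at the rate $\gamma d(t')/\theta$. By Eq. (8), $d(t')=k(T-\theta)$ for some $0<k<1$. Therefore

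$$
\frac{d(t')}\theta-\frac{d(t')}{T-d(t')}=\frac{k(1-k)(T-\theta)^2}{\theta\,[T-d(t')]}\ge0 .
$$

Integration gives Eq. (10). ∎

### D. Work, heat, and efficiency of the pumped engine

A work stroke is *frictionless* if it maps each thermal state of the initial mode to the thermal state of the final mode with the same occupation. Such strokes exist for every $r$. The construction adapts to Eq. (3) the bang-bang method developed for frequency modulation [18].

**Proposition.** *Let $u=\cosh2r$, $v=\sinh2r$ and $\vartheta=\arccos[u/(1+u)]$. Hold the pump at $\chi_r$ for a time $\vartheta/2\Omega$, turn it off for a time $\vartheta/2\omega$, and turn it on again. This stroke and its reverse are frictionless, and each lasts*

$$
\tau_s=\frac{(1+u)\vartheta}{2\omega}. \tag{11}
$$

*If the pump phase may also vary, with $|\chi(t)|\le\chi_r$, the shortest frictionless stroke lasts exactly $\tau_{\min}=r/(\omega\tanh2r)$.*

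*Proof.* Start from $\sigma_n$ and define

$$
z=\frac{\langle a^\dagger a+\frac12\rangle}{n+\frac12},\qquad m=y-ix=\frac{\langle a^2\rangle}{n+\frac12}.
$$

The Heisenberg equation $\dot a=-i\omega a+2\chi a^\dagger$ gives

$$
\dot m=-2i\omega m+4\chi z,\qquad \dot z=4\,\mathrm{Re}(\chi^*m), \tag{12}
$$

with $m(0)=0$ and $z(0)=1$. The quantity $z^2-|m|^2=1$ is conserved.

The final energy is $\langle H_r\rangle=\Omega(n+\frac12)Q^*$, where $Q^*=uz-vx$ is the Husimi parameter. If $Q^*=1$, the mode $b$ has occupation $n$ and entropy $g(n)$, so it is thermal.

With the pump on, Eq. (12) is solved by

$$
x=uv(1-\cos2\Omega t),\qquad y=v\sin2\Omega t,\qquad z=u^2-v^2\cos2\Omega t .
$$

At $2\Omega t=\vartheta$ this gives $z=u$ and $m=-ive^{i\vartheta}$. Free evolution for a time $\vartheta/2\omega$ rotates $m$ to $-iv$, where $Q^*=u^2-v^2=1$. Equation (12) is invariant under $t\to-t$, $m\to-m^*$, $\chi\to\chi^*$, which supplies the return stroke.

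For the last claim, write $z=\cosh\xi$ and $|m|=\sinh\xi$. By Eq. (12), $z+|m|=e^\xi$ grows at a relative rate of at most $4\chi_r$. Also $Q^*\ge\cosh(2r-\xi)$. Thus a stroke of duration $t\le r/2\chi_r=\tau_{\min}$ has

$$
Q^*\ge\cosh(2r-4\chi_rt). \tag{13}
$$

The resonant pump $\chi(t')=-i\chi_re^{2i\omega(t-t')}$ attains equality. ∎

With these strokes the fixed-frequency engine has a periodic orbit of thermal states. Put $\bar n_h=\bar n(\omega/T_h)$, $\bar n_c=\bar n(\Omega/T_c)$ and $\Delta=\bar n_h-\bar n_c$. Solving Eq. (6) around the cycle gives the usual frictionless expressions [11],

$$
Q_h=F\omega\Delta,\qquad Q_c=-F\Omega\Delta,\qquad \eta=1-\frac1{\cosh2r},\qquad W=F\,\mathcal W_\omega(\eta). \tag{14}
$$

Every $\eta\in(0,\eta_C)$ is obtained for some $r$.

To obtain a high power, choose the contact times $\tau_\alpha=t\sqrt{\kappa/\gamma_\alpha}$, whose sum is $t$. Using $\coth y\le1/y+y/3$ and $\kappa\le\sqrt{\gamma_h\gamma_c}/4$ in Eq. (7), we find

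$$
\frac1F\le\frac1{\kappa t}\left(1+\frac{\gamma_h\gamma_ct^2}{48}\right).
$$

Now set $\epsilon=(\gamma_h\gamma_c\tau_s^2/48)^{1/3}$ and $t=\tau_s/\epsilon$. The power, counting the duration of all four strokes, satisfies

$$
P=\frac{F\,\mathcal W_\omega(\eta)}{t+2\tau_s}\ge\frac{\kappa\,\mathcal W_\omega(\eta)}{(1+\epsilon)(1+2\epsilon)}\ge(1-3\epsilon)\,\kappa\,\mathcal W_\omega(\eta). \tag{15}
$$

The correction $\epsilon$ vanishes at weak damping, which is the regime where Eq. (5) applies.

### E. The best efficiency at non-null power

We now show that Eqs. (14) and (15) cannot be improved.

**Theorem 1.** *Consider a single-mode engine with arbitrary unitary work strokes.*

*(a) In an Otto cycle with hot frequency $\omega$, cold frequency $\Omega$ and rates $\gamma_h,\gamma_c$,*

$$
Q_h\le F\omega\Delta,\qquad -Q_c\ge F\Omega\Delta. \tag{16}
$$

*Consequently $\eta\le1-\Omega/\omega$ and $W\le F\,\mathcal W_\omega(\eta)$.*

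*(b) In any cycle whose hot contacts have frequencies of at least $\omega$,*

$$
P\le\kappa\,\mathcal W_\omega(\eta). \tag{17}
$$

*The fixed-frequency engine attains (a) exactly, and it attains (b) within the factor $1-3\epsilon$.*

*Proof of (a).* Work strokes conserve $\nu$. Let $\nu_1$ and $\nu_2$ be its values at the start of the hot and cold contacts. Put $A=\bar n_h-\nu_1$ and $B=\nu_2-\bar n_c$. Lemma 1 gives

$$
B\ge\Delta-q_hA,\qquad A\le\Delta-q_cB .
$$

Substituting each inequality into the other yields

$$
A\le\frac{p_c\Delta}{1-q_hq_c},\qquad B\ge\frac{p_h\Delta}{1-q_hq_c}.
$$

Lemma 1 also gives $Q_h\le\omega p_hA$ and $-Q_c\ge\Omega p_cB$, which proves Eq. (16).

An engine has $Q_h>0$, so $\Delta>0$ and $1-\eta\ge\Omega/\omega$. The last inequality implies $\bar n_c\ge\bar n[(1-\eta)\omega/T_c]$. Hence $W\le F\eta\omega\Delta\le F\mathcal W_\omega(\eta)$. ∎

For part (b), the variable $\nu$ plays the role that the excited-state population plays for a two-level system [10]. It obeys only an inequality, however. We handle this by constructing a nondecreasing function of $\nu$ that bounds the gain of each contact separately.

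*Proof of (b).* **Step 1: a weight for the cold heat.** Fix $0<\eta'<\eta$. For $0\le x<\bar n_h$, define

$$
\Omega(x)=T_c\ln\left(1+\frac1{\bar n_h-x}\right),\qquad \varphi(x)=x\,\Omega(x).
$$

Thus $\Omega(x)$ is the cold frequency for which $\Delta=x$. It is positive, convex, and strictly increasing from $\omega T_c/T_h$ to infinity. Hence $\varphi$ is convex.

Let $x_0>0$ solve $\Omega(x_0)=(1-\eta')\omega$, and put $\lambda=\omega/\varphi'(x_0)$. Since $\varphi'(x_0)>\Omega(x_0)$, we have $\lambda(1-\eta')<1$, and therefore $\lambda<T_h/T_c$. By convexity,

$$
M:=\max_{0\le x<\bar n_h}\,[\omega-\lambda\Omega(x)]\,x=\omega x_0\,[1-\lambda(1-\eta')]>0. \tag{18}
$$

**Step 2: pairs of contacts.** Let contact $j$ have frequency $\Omega_j$, rate $\gamma_j>0$, duration $t_j$ and reservoir occupation $\bar n_j$. Set $w_j=\Omega_j$ if it is hot and $w_j=\lambda\Omega_j$ if it is cold.

Suppose $\bar n_i>\bar n_j$ and $w_i>w_j$. We claim that $i$ is hot, $j$ is cold, and

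$$
(w_i-w_j)(\bar n_i-\bar n_j)\le M. \tag{19}
$$

Indeed, $w_j/\ln(1+1/\bar n_j)$ equals $T_h$ for a hot contact and $\lambda T_c<T_h$ for a cold one. The two assumed inequalities make this ratio larger for $i$ than for $j$, which identifies the reservoirs.

Next put $s=\Omega_i/\omega\ge1$, $\Omega'=\Omega_j/s$ and $T'=T_c\omega/\Omega'$. The condition $\bar n_i>\bar n_j$ means $T'<T_h$. Since $C_0$ is decreasing,

$$
s(\bar n_i-\bar n_j)=\frac1\omega\int_{T'}^{T_h}C_0\!\left(\frac{s\omega}T\right)dT
\le\frac1\omega\int_{T'}^{T_h}C_0\!\left(\frac{\omega}T\right)dT
=\bar n_h-\bar n(\Omega'/T_c).
$$

Multiplying by $\omega-\lambda\Omega'=(w_i-w_j)/s>0$ and using Eq. (18) proves Eq. (19).

**Step 3: a pointwise bound.** For $\nu\ge0$, define the bounded continuous function

$$
\mu(\nu)=\max\left\{0,\ \max_{i:\,\bar n_i>\nu}\left[w_i-\frac{\kappa M}{\gamma_i(\bar n_i-\nu)}\right]\right\},
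$$

with $\mu=0$ if no $\bar n_i$ exceeds $\nu$. We claim that, for all $j$ and $\nu$,

$$
\gamma_j\,[w_j-\mu(\nu)]\,(\bar n_j-\nu)\le\kappa M. \tag{20}
$$

This is immediate unless $\bar n_j<\nu$ and $\mu>w_j$. In that case $\mu>0$, so some $i$ with $\bar n_i>\nu$ satisfies $\gamma_i(w_i-\mu)(\bar n_i-\nu)=\kappa M$. Then $w_i>\mu>w_j$, and Step 2 applies. The Cauchy–Schwarz inequality and Eq. (19) give

$$
\sqrt{(w_i-\mu)(\bar n_i-\nu)}+\sqrt{(\mu-w_j)(\nu-\bar n_j)}\le\sqrt M .
$$

The first term is at least $\sqrt{\kappa M/\gamma_h}$. Because $\sqrt{\kappa/\gamma_h}+\sqrt{\kappa/\gamma_c}=1$, the second is at most $\sqrt{\kappa M/\gamma_c}$. Since $\gamma_j\le\gamma_c$, Eq. (20) follows.

**Step 4: summing over the cycle.** The function $\Phi(\nu)=\int_0^\nu\mu$ is nondecreasing. Let $\nu_j$ be the value of $\nu$ at the start of contact $j$, and let

$$
\tilde\nu(t)=\bar n_j+(\nu_j-\bar n_j)e^{-\gamma_jt}.
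$$

Lemma 1 states that $\nu_{j+1}\ge\tilde\nu(t_j)$ and $Q_j\le\Omega_j[\tilde\nu(t_j)-\nu_j]$. With Eq. (20), this gives

$$
\frac{w_j}{\Omega_j}Q_j-\Phi(\nu_{j+1})+\Phi(\nu_j)\le\int_0^{t_j}[w_j-\mu(\tilde\nu)]\,\dot{\tilde\nu}\,dt\le\kappa Mt_j .
$$

The $\Phi$ terms cancel around the cycle, leaving $Q_h+\lambda Q_c\le\kappa M\tau$.

The left side equals $Q_h[1-\lambda(1-\eta)]$, which is at least $Q_h[1-\lambda(1-\eta')]$. Equation (18) then yields

$$
\frac{Q_h}\tau\le\kappa\omega x_0=\kappa\left[E_\omega(T_h)-E_\omega\!\left(\frac{T_c}{1-\eta'}\right)\right].
$$

Letting $\eta'\to\eta$ and multiplying by $\eta$ proves Eq. (17). Attainability was shown in Eqs. (14) and (15). ∎

A recent preprint [19] proves that $N$ identical thermal attenuators obey $\nu'\ge q\nu+p\bar n$, with $\nu=g^{-1}(S/N)$, for every finite-energy input. With this result, the same proof applies to heats per mode. Theorem 1 then holds, with a factor $N$ in the heat, work and power bounds, for $N$ modes that share their frequency and rate in each contact, however the work strokes entangle them. Nothing else in this paper depends on Ref. [19].

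### F. Not beyond Curzon and Ahlborn

Theorem 1 excludes auxiliary systems. These can matter, since a catalyst lifts two-level engines above the Otto efficiency [20]. The next theorem includes them and drops all conditions on the frequencies.

**Theorem 2.** *Consider an engine made of $N$ modes and any auxiliary system, with arbitrary joint unitary work strokes.*

*(a) Every Otto cycle satisfies*

$$
\frac{T_h}{Q_h}-\frac{T_c}{|Q_c|}\ge\frac1{NF},\qquad\text{equivalently}\qquad W\le NF\,\mathcal W_0(\eta). \tag{21}
$$

*(b) Every cycle satisfies*

$$
P\le N\kappa\,\mathcal W_0(\eta)\le N\kappa\left(\sqrt{T_h}-\sqrt{T_c}\right)^2. \tag{22}
$$

*(c) Replace the modes by any system that thermalizes completely in both contacts of an Otto cycle. If its two contact Hamiltonians have heat capacity at most $C$ at all temperatures, then $W\le C\,\mathcal W_0(\eta)$.*

Carnot's limit is the statement that the left side of the first inequality in Eq. (21) is nonnegative. The equivalence in Eq. (21) follows from $|Q_c|=(1-\eta)Q_h$.

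*Proof of (a).* A contact is a product of commuting one-mode channels, so the bounds of Lemma 2 add. Mode $k$, which absorbs the heat $Q_k=p_kd_k$, contributes at least

$$
\ln\left[1+\frac{Q_k}{T_\alpha-Q_k/p_k}\right].
$$

At fixed $Q_k$ this does not increase with $p_k$, so we may replace $p_k$ by $p_\alpha\ge p_k$. The resulting function is convex in $Q_k$, because the right side of Eq. (10) has second derivative $(T-d)^{-2}-q^2(T-qd)^{-2}>0$ with respect to $d$. Jensen's inequality gives

$$
\Delta S_\alpha\ge N\ln\left[1+\frac{Q_\alpha}{NT_\alpha-Q_\alpha/p_\alpha}\right], \tag{23}
$$

with a positive denominator.

Put $X=NT_h/Q_h-1/p_h>0$ and $Y=NT_c/|Q_c|+1/p_c>1$. Work strokes conserve entropy, so $\Delta S_h+\Delta S_c=0$. Hence $(1+1/X)(1-1/Y)\le1$, that is, $X\ge Y-1$. By Eq. (7), this is Eq. (21). ∎

*Proof of (b).* In terms of the heat current $J=\gamma_kd(t')$, the integrand of Eq. (10) is $J/(T_\alpha-J/\gamma_k)$. It does not increase with $\gamma_k$, and it is convex in $J$. Replace $\gamma_k$ by $\gamma_\alpha$, and average over all modes and all times spent with reservoir $\alpha$. With $G_\alpha=N\gamma_\alpha\tau_\alpha$, we obtain

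$$
\Delta S_\alpha\ge\frac{Q_\alpha}{T_\alpha-Q_\alpha/G_\alpha},
$$

again with a positive denominator. Using $\Delta S_h+\Delta S_c=0$ and taking reciprocals,

$$
\frac{T_h}{Q_h}-\frac{T_c}{|Q_c|}\ge\frac1{G_h}+\frac1{G_c}\ge\frac1{N\kappa\tau}.
$$

The last step is the Cauchy–Schwarz inequality with $\tau_h+\tau_c\le\tau$. This proves the first part of Eq. (22). The second holds because $\mathcal W_0$ is largest at $\eta=1-\sqrt{T_c/T_h}$. ∎

*Proof of (c).* Let $\psi(\beta)=\ln\mathrm{tr}\,e^{-\beta H}$ for the contact Hamiltonian, so that $\psi''(\beta)\le C/\beta^2$. Before a contact at inverse temperature $\beta$, the medium has energy $-\psi'(\beta)-Q$. For any $\beta'=z\beta>0$, its entropy is therefore at most $\beta'[-\psi'(\beta)-Q]+\psi(\beta')$. After the contact its entropy is $\psi(\beta)-\beta\psi'(\beta)$, and it is uncorrelated with the auxiliary system. Subadditivity and Taylor's formula give

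$$
\Delta S\ge\beta'Q-[\psi(\beta')-\psi(\beta)-(\beta'-\beta)\psi'(\beta)]\ge z\beta Q-C(z-1-\ln z).
$$

Since $\Delta S$ is finite, we must have $\beta Q<C$. Maximizing over $z$ then yields $\Delta S\ge-C\ln(1-\beta Q/C)$. This is Eq. (23) with $N=C$ and $p_\alpha=1$, and the proof ends as in (a). ∎

The bounds are sharp. By Eq. (8),

$$
\mathcal W_\omega(\eta)\ge\left(1-\frac{\omega^2}{12T_c^2}\right)\mathcal W_0(\eta).
$$

Thus $N$ independent copies of the engine of Sec. II D approach Eq. (21) as $\omega/T_c\to0$, and with complete thermalization they approach (c) for $C=N$. They approach Eq. (22) if also $\epsilon\to0$.

Part (c) is related to earlier uses of the heat capacity in finite-size thermodynamics [21]. It covers anharmonic spectra, which cannot be brought to the form $\Omega b^\dagger b$ used in the argument of Ref. [2].

For example, suppose the level spacings do not decrease, as in a Kerr oscillator with positive nonlinearity. The Gibbs weights then form a monotone log-concave sequence $\pi_n$. For such a distribution the variance of $\ln\pi_n$ is at most one [22]. This variance is the heat capacity, so $W\le\mathcal W_0(\eta)$ for any strength of the nonlinearity.

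## III. Comparison with earlier results

Reference [2] considers $\omega=2\pi$, $T_c=1$ and $T_h=10$, so that the free period is one time unit. Its linear pump ramps recover the quasi-static efficiency for certain squeezing parameters, such as $r=0.4$. Our strokes recover it exactly for all $r$. For the three values studied there, the closed formulas of Sec. II D give:

| $r$ | $\eta$ | $\tau_s$ (fixed phase) | $\tau_{\min}$ (variable phase) |
|---|---|---|---|
| 0.4 | 0.252 | 0.179 | 0.096 |
| 0.8 | 0.612 | 0.218 | 0.138 |
| 1.2 | 0.820 | 0.292 | 0.194 |

We do not claim that $\tau_s$ is minimal among fixed-phase pumps.

Theorem 2 also makes the Carnot theorem of Ref. [2] quantitative. With $\Pi=P/(N\kappa T_h)$, Eq. (22) implies

$$
\eta\le\frac12\left[\eta_C+\Pi+\sqrt{(\eta_C+\Pi)^2-4\Pi}\right]<\eta_C\qquad\text{for }P>0. \tag{24}
$$

For $\gamma_h=\gamma_c=\gamma$, the bound of Chun and Park [12] can be written as

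$$
W\le\gamma\min(\tau_h,\tau_c)\;\eta\left[\omega\left(\bar n_h+\tfrac12\right)-\frac{\Omega(\bar n_c+\frac12)}{1-\eta}\right]. \tag{25}
$$

Theorem 1(a) gives $W\le F\eta\omega\Delta$ and $\Omega\le(1-\eta)\omega$. The second inequality shows that the bracket in Eq. (25) is at least $\omega\Delta$. Moreover, $F\le\min(p_h,p_c)<\gamma\min(\tau_h,\tau_c)$. Our bound is therefore strictly smaller for every engine and all finite contact times.

For equal contact times, $F=\tanh(\gamma\tau_h/2)$. The improvement is then at least a factor of two, and it grows without limit for long contacts. Equation (25) also permits positive work in a range of efficiencies above $1-\Omega/\omega$, which Theorem 1 excludes. Finally, our bounds do not need Gaussian states, and their parts (b) do not need a four-stroke cycle.

## IV. Conclusion

We have found the exact power–efficiency limit of a linearly damped QHO, over all cycles and all unitary work strokes. The pumped engine of fixed frequency reaches it at weak damping with a simple on–off sequence. Nonlinear work strokes and non-Gaussian states cannot improve on that engine. With many modes and auxiliary systems, the power per mode stays below the classical Curzon–Ahlborn curve, which the same engine approaches at high temperature.

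Apart from Theorem 2(c), the bounds assume the linear Markovian damping of Eq. (5). They do not cover strong coupling or the collectively enhanced dissipation recently proposed for approaching Carnot efficiency at finite power [23]. They show that, at fixed mode number and damping rates, any such advantage must come from changing the thermal contacts, since no choice of work stroke can provide it.
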